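\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\reg}{\mathrm{reg}}

\title[On the Largest Missing Genus]{On the Largest Missing Genus of Smooth Curves in Higher Dimensional Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal projective variety of degree $d$ and dimension $\geq 3$, over any algebraically closed field, contains smooth curves of every genus $g\geq 17d^3+O(d^{5/2})$, and that the exponent $3$ is best possible in each dimension. For geometric genera of curves in complex varieties of dimension $\geq 2$, the optimal bound is asymptotic to $\frac12 d^{5/2}$.
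\end{abstract}

\maketitle

\section*{Introduction}

Every genus occurs among the smooth curves in $\PP^3$. Other varieties may miss some genera, but J.~A.~Chen \cite{Ch} proved that a smooth complex projective variety $X$ of dimension $\geq 3$ misses only finitely many. Let $g_0(X)$ be the least nonnegative integer such that every $g\geq g_0(X)$ is the genus of a smooth curve in $X$. Chen's proof gives no explicit value for $g_0(X)$, and he observed that it is unbounded in each dimension. One therefore asks how large $g_0(X)$ can be for a variety of given degree. Our main result determines the order of growth. It also extends Chen's theorem to normal varieties in any characteristic. Throughout, varieties and curves are integral and projective.

\begin{theorem}\label{main}
Let $n\geq 3$.

\textup{(a)} Let $X\subset\PP^N$ be a variety of dimension $n$ and degree $d$ over an algebraically closed field, whose singular locus has codimension $\geq 2$. Then for every integer
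$$g\geq 17\,d\,(\sqrt d+514)^4=17d^3+O(d^{5/2})$$
the smooth locus of $X$ contains a smooth curve of genus $g$.

\textup{(b)} Let $X\subset\PP^{n+1}_{\CC}$ be a very general hypersurface of degree $d\geq 6n$. If a smooth curve in $X$ has genus $g<1+\frac3{32}(d-2n-1)^3$, then $d$ divides $2g-2$. In particular
$$g_0(X)\geq \tfrac3{32}(d-2n-1)^3 .$$
\end{theorem}

So in each dimension $n\geq3$ the maximum of $g_0(X)$ over smooth complex varieties of degree $d$ has exact order $d^3$. We do not determine the leading constant.

The work after \cite{Ch} that we know of allows singular curves. Let $\gamma_0(X)$ be the analogous threshold for geometric genera. Ciliberto, Flamini and Zaidenberg \cite{CFZ1,CFZ2} gave effective bounds for $\gamma_0$ on smooth surfaces. Their bound is of order $d^3$ for a smooth surface of degree $d$ in $\PP^3$, and of order $d^{8/3}$ for a very general one. They asked whether the latter is sharp \cite[\S3]{CFZ2}. It is not, and here we can find the leading constant too.

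\begin{theorem}\label{geom}
Every complex variety $X\subset\PP^N$ of dimension $n\geq2$ and degree $d$ satisfies
$$\gamma_0(X)\leq \tfrac12d^{5/2}+O(d^{7/3}),$$
with an absolute implied constant. For fixed $n\geq 2$, a very general hypersurface of degree $d$ in $\PP^{n+1}$ satisfies $\gamma_0(X)\geq\frac12d^{5/2}-O_n(d^2)$.
\end{theorem}

Section 1 contains a lemma on sums of squares. In Section 2 we prove Theorem \ref{main}(a). The plan of using a surface with many curves together with the four square theorem is Chen's. Our surface, however, is singular and is cut out by a form of the fixed degree $17$, and an explicit construction of sections takes the place of Reider's theorem. In Section 3 we prove Theorem \ref{main}(b). There we compare the genus bounds of Clemens and Halphen, an idea used by N.~Chen and Yang \cite{CY}. In Section 4 we prove Theorem \ref{geom} and give an example.

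\section{A Numerical Lemma}

\begin{lemma}\label{num}
Let $a\geq1$ and $M\geq 2a^2$ be integers. Then there are integers $x_i,y_i\geq0$, $1\leq i\leq 4$, with
$$M=(2a-1)\sum x_i^2+a\sum y_i^2,\qquad \sum(x_i+y_i)\leq\sqrt{8M/a}.$$
\end{lemma}

\begin{proof}
Choose $0\leq R<a$ with $R\equiv -M \pmod a$. Then $M-(2a-1)R=aR'$ for an integer $R'\geq0$. Write $R=\sum x_i^2$ and $R'=\sum y_i^2$ by the four square theorem. Since $R+R'\leq M/a$, the bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Main Theorem: the Upper Bound}

We use Bertini's theorems on smoothness, reducedness and irreducibility for unramified maps to projective space. These hold in every characteristic \cite[Th\'eor\`eme 6.3]{J}. Cutting by general hyperplanes, we may assume that $\dim X=3$. Let $H$ be the hyperplane class and $X_{\reg}$ the smooth locus.

By a \emph{curve section} we mean the intersection of $X$ with a linear space of codimension $2$. It is cut out as a scheme by a pencil of linear forms. A general curve section is a smooth curve of degree $d$ in $X_{\reg}$, and it misses any given curve. Its genus $\pi$ satisfies $2\pi-2\leq d(d-3)$.

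Let $p\in X$ be a general point, and let $A,A'$ be general curve sections through $p$. The variety of pairs consisting of a point of $X$ and a codimension $2$ linear space through it is irreducible and dominates the Grassmannian. So each of $A,A'$, taken by itself, is a general curve section. Moreover $A\cap A'$ is the reduced point $p$. Let $\fm$ be the maximal ideal of $\cO_{X,p}$.

The point of the next lemma is that the degree of $h$ is $d+2x$, rather than the obvious $dx$.

\begin{lemma}\label{form}
There are local coordinates $z,u,v$ on $X$ at $p$, with $\cI_{A,p}=(z,u)$ and $\cI_{A',p}=(z,v)$, having the following property. For every $x\geq1$ there is a section $h$ of $(\cI_A^x\cap\cI_{A'}^x)(d+2x)$ whose local expression at $p$ is congruent to $z^x$ modulo $\fm^{x+1}$.
\end{lemma}

\begin{proof}
Let $u_0,u_1$ and $v_0,v_1$ span the pencils of $A$ and $A'$, and let $w$ be a linear form with $w(p)\neq0$. These five forms define a finite morphism $X\to\PP^4$. Its fibre over $o=(0:0:0:0:1)$ is the reduced point $p$. By Nakayama's lemma it is a closed immersion over a neighbourhood of $o$. So its image is a hypersurface of degree $d$ which is smooth at $o$.

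Set $w=1$, and let $f(u_0,u_1,v_0,v_1)$ be the equation of this hypersurface. Its linear part is nonzero and vanishes on $T_pX$. The differentials of $u_0,u_1$ are independent on $T_pX$, and so are those of $v_0,v_1$. Hence the linear part involves both pairs of variables, and after changing bases in the pencils it is $u_0-v_0$. Write
$$f=f_1-f_2,\qquad f_1\in U:=(u_0,u_1),\quad f_2\in V:=(v_0,v_1).$$
The linear parts of $f_1,f_2$ are $u_0,v_0$. Put $z=f_1|_X=f_2|_X$, $u=u_1$ and $v=v_1$. Then $z$ vanishes on $A$ and $A'$, and $z\equiv u_0\equiv v_0$ modulo $\fm^2$. So $\cI_{A,p}=(z,u)$, $\cI_{A',p}=(z,v)$, and $\fm=(z,u,v)$.

Now write $f_1^x-f_2^x=f\Phi$ in the polynomial ring. Let $\varphi$ be the sum of the terms of $\Phi$ of degree $<2x$. Then
$$f\varphi=f_1^x-f_2^x+(\text{terms of degree}>2x).$$
Every monomial of degree $>2x$ lies in $U^x$ or in $V^x$. As these are monomial ideals, every term of $f\varphi$ lies in one of them. Let $h$ be the sum of the terms of $f\varphi$ lying in $U^x$. Then
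$$h\in U^x,\qquad h-f\varphi\in V^x,\qquad h=u_0^x+(\text{terms of degree}>x).$$
Both $h$ and $f\varphi$ have degree $\leq d+2x$. Homogenize them to degree $d+2x$ and restrict to $X$, where $f=0$.
\end{proof}

We now construct the surface. Choose four general pairs $A_i,A_i'$ as above, meeting at points $p_i$, and eight general curve sections $B_i,B_i'$ $(1\leq i\leq4)$. Apart from the points $p_i$ these sixteen curves are disjoint. Let $Z$ be their union and $\mathcal J$ the product of their ideal sheaves.

Let $W$ be the span of the products $\ell\,\ell_1\cdots\ell_{16}$, where $\ell$ is any linear form and $\ell_j$ belongs to the pencil of the $j$-th curve. Then $W$ generates $\mathcal J(17)$. Let $S\subset X$ be the divisor of a general $G\in W$. It has the following properties.

\begin{enumerate}
\item On $X\setminus Z$ the system $W$ defines an immersion. So $S\setminus Z$ is integral, it is smooth at its points in $X_{\reg}$, and it meets the singular locus of $X$ in a finite set.
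\item Along $Z\setminus\{p_1,\dots,p_4\}$ the system $W$ generates the twisted conormal bundle of $Z$. This is a bundle of rank $2$ on a curve, so a general section vanishes nowhere. Hence $S$ is smooth at these points.
\item At $p_i$, in the coordinates of Lemma \ref{form}, $\mathcal J=(uv,zu,zv,z^2)$. So
$$G=c\,uv+zr,\qquad c\text{ a unit},\quad r\in\fm .$$
Thus $p_i$ is an isolated hypersurface singularity of $S$, and $S$ is normal there. The equation $z=0$ cuts out on $S$ the reduced curve $z=uv=0$.
\end{enumerate}

So $S$ is an integral surface with finitely many singular points. The curves $B_i$, $B_i'$ and $P_i:=A_i+A_i'$ are twelve disjoint Cartier divisors on $S$. For integers $m$ and $x_i,y_i\geq0$, put
$$D=mH+\Delta,\qquad \Delta=\sum_{i=1}^4\bigl(-x_iP_i+(x_i+y_i)B_i+(x_i-y_i)B_i'\bigr).$$

\begin{lemma}\label{ample}
If $m\geq d+1+32\sum(x_i+y_i)$, then $D$ is very ample on $S$.
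\end{lemma}

\begin{proof}
Let $B$ be one of the $B_i,B_i'$, with pencil spanned by $\ell_0,\ell_1$. Clearly $H-B$ is globally generated. We claim that $15H+B$ is too. Write $G=\ell_0G_0+\ell_1G_1$ with $G_0,G_1$ of degree $16$. Then $G_0/\ell_1=-G_1/\ell_0$ is a section of $\cO_S(15H)$ over $S\setminus B$. At a point of $B$ the surface is smooth, so $G_0,G_1$ do not both vanish. If, say, $G_0\neq0$ there, then $\ell_1$ is a local equation of $B$ in $S$, and $G_0/\ell_1$ generates $\cO_S(15H+B)$. Off $B$ this bundle is generated by the forms of degree $15$. This proves the claim. Hence $15|k|H+kB$ is globally generated for every integer $k$.

Next we show that
$$L=\Bigl(d+2\sum x_i\Bigr)H-\sum x_iP_i$$
is globally generated. Products of linear forms from the pencils of $A_i$ and $A_i'$ generate $2H-P_i$ away from $p_i$. So it suffices to show that $(d+2x)H-xP_i$ is generated at $p_i$ for each $x\geq1$.

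Take $h$ from Lemma \ref{form}. On $S$ it vanishes to order $\geq x$ along $A_i$ and $A_i'$. Since $S$ is normal along $P_i$, it gives a section of $(d+2x)H-xP_i$. Suppose that $h/z^x$ vanished at $p_i$. Then $h$, and hence $z^x$, would lie in $(G)+\fm^{x+1}$. So the initial form of $G$ would divide $z^x$ in the polynomial ring in $z,u,v$. This is impossible, since by (3) that form contains the monomial $uv$. Thus $L$ is globally generated.

Finally,
$$2x_i+15\bigl(|x_i+y_i|+|x_i-y_i|\bigr)\leq32(x_i+y_i).$$
So $D-H$ is a sum of globally generated divisors, and $D$ is very ample.
\end{proof}

\begin{lemma}\label{genus}
Define $g_m$ by $2g_m-2=17m\bigl(2\pi-2+(m+15)d\bigr)$. Then
$$p_a(D)=g_m-(30d-1)\sum x_i^2-15d\sum y_i^2 .$$
\end{lemma}

\begin{proof}
For a Cartier divisor $E$ on a projective surface, set $p_a(E)=1-\chi(\cO)+\chi(\cO(-E))$. The definition of the intersection product gives
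$$p_a(E+E')=p_a(E)+p_a(E')+E\cdot E'-1 .$$
So $\lambda(E):=2p_a(E)-2-E^2$ is additive in $E$.

If $E$ is an effective Cartier divisor on $S$ supported in $X_{\reg}$, then $\lambda(E)=(K_X+17H)\cdot E$ by adjunction. On each of our sixteen curves $K_X+2H$ has degree $2\pi-2$. Hence, with $\kappa=2\pi-2+15d$,
$$\lambda(B_i)=\lambda(B_i')=\kappa,\qquad\lambda(P_i)=2\kappa .$$
Since $p_a(B_i)=p_a(B_i')=\pi$ and $p_a(P_i)=2\pi$, we get
$$B_i^2=B_i'^{\,2}=-15d,\qquad P_i^2=2-30d .$$
It follows that $\lambda(\Delta)=0$, $H\cdot\Delta=0$, and
$$\tfrac12\Delta^2=-(30d-1)\sum x_i^2-15d\sum y_i^2 .$$

Let $Y$ be a general hyperplane section of $X$. Then $S\cap Y$ lies in $|17H|$ on $Y$, so the addition formula on $Y$ gives $2p_a(S\cap Y)-2=17(2\pi-2+16d)$. On $S$ we have $H^2=17d$, so $\lambda(H)=17\kappa$. Therefore
$$2p_a(D)-2=17dm^2+17\kappa m+\Delta^2=2g_m-2+\Delta^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
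Put $a=15d$ and $m_0=\lceil(\sqrt d+513)^2\rceil$. From $2\pi-2\leq d(d-3)$ we get, for $m\geq1$,
$$0<g_m-g_{m-1}\leq\tfrac{17}2d(d+2m+11).$$
Since $m_0\geq d+13$, we also get
$$g_{m_0}\leq 1+\tfrac{17}2dm_0(m_0+d+12)\leq17dm_0^2\leq17d(\sqrt d+514)^4 .$$

Let $g\geq g_{m_0}$, and let $m$ be the least positive integer with $g_m\geq g+2a^2$. Then $m>m_0$. The integer $M=g_m-g$ satisfies $2a^2\leq M<2a^2+g_m-g_{m-1}$, so
$$M/a<30d+\tfrac{17}{30}(d+2m+11)<32m .$$
By Lemma \ref{num} there are $x_i,y_i\geq0$ with
$$M=(30d-1)\sum x_i^2+15d\sum y_i^2,\qquad\sum(x_i+y_i)\leq16\sqrt m .$$
For these values $p_a(D)=g$ by Lemma \ref{genus}. Moreover
$$m-512\sqrt m\geq(\sqrt d+513)(\sqrt d+1)\geq d+1,$$
so $D$ is very ample by Lemma \ref{ample}. A general member of $|D|$ avoids the finitely many points at which $S$ or $X$ is singular. By Bertini's theorem it is a smooth irreducible curve, and its genus is $g$.
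\end{proof}

\section{Main Theorem: the Lower Bound}

From now on we work over $\CC$. We use two known inequalities.

\smallskip
\noindent\emph{Clemens' bound} (\cite{Cl}; see also \cite{E,V2}). On a very general hypersurface of degree $d\geq 2n+2$ in $\PP^{n+1}$, $n\geq2$, every curve of degree $e$ and geometric genus $g$ satisfies
\begin{equation}\label{cl}
2g-2\geq(d-2n-1)e .
\end{equation}

\noindent\emph{Halphen's bound} (Gruson--Peskine \cite{GP}, Harris \cite{H}; see \cite[Theorem 1.1]{MS}). If an integral curve in $\PP^3$ of degree $e>\sigma(\sigma-1)$ lies on no surface of degree $<\sigma$, then
\begin{equation}\label{hal}
2p_a-2\leq e\Bigl(\frac e\sigma+\sigma-4\Bigr).
\end{equation}

To use \eqref{hal} for curves in $\PP^{n+1}$, we must lift a surface from a general projection. The argument below differentiates with respect to the projection. It is in the spirit of the focal approach to lifting problems in \cite{CC}.

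\begin{lemma}\label{lift}
Let $C\subset\PP^r$, $r\geq3$, be a curve of degree $e$. Let $s$ be the least degree of a surface containing a general projection of $C$ to $\PP^3$. If $e>3s^2$, then $C$ lies on an integral surface of degree $\leq s$.
\end{lemma}

\begin{proof}
For a dense open set of quadruples of linear forms, the projection is a morphism on $C$, it is birational onto its image, and $s$ is the least degree of a surface containing the image. That surface is integral by minimality, and unique because $e>s^2$. So it varies algebraically with the quadruple.

Choose coordinates $\xi=(\xi_0,\xi_1,\xi_2)$, $\eta_1,\dots,\eta_{r-2}$ on $\PP^r$ such that $(\xi,\eta_1)$ is such a quadruple, and its surface does not pass through $(0:0:0:1)$. For $t\in\CC^{r-2}$ near $t^0=(1,0,\dots,0)$, let $C_t$ be the image of $C$ under $(\xi,\sum t_i\eta_i)$. The surface containing $C_t$ has an irreducible equation $F(t;\xi,y)$ of degree $s$, monic in $y$ and holomorphic in $t$. On the affine cone $\widehat C$ we have
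$$F\Bigl(t;\xi,\sum t_i\eta_i\Bigr)=0 .$$
Let subscripts $i,j$ denote derivatives in $t_i,t_j$. Differentiating once and twice gives, on $\widehat C$,
$$F_i+F_y\eta_i=0,\qquad F_{ij}+F_{iy}\eta_j+F_{jy}\eta_i+F_{yy}\eta_i\eta_j=0 .$$
Hence the form
$$Q_{ij}=F_y^2F_{ij}-F_y(F_{iy}F_j+F_{jy}F_i)+F_{yy}F_iF_j$$
vanishes on $C_t$. It has degree $3s-2$ in $(\xi,y)$, and $e>s(3s-2)$. By B\'ezout's theorem it vanishes on the whole surface $F(t;\cdot)=0$.

By the minimality of $s$, there is a point $c\in\widehat C$ at whose image $F_y(t^0;\cdot)\neq0$. Let $y=\psi(t,\xi)$ be the holomorphic solution of $F=0$ near $(t^0,\xi(c))$ that takes the value $\eta_1(c)$ there. Implicit differentiation gives $\psi_{ij}=-Q_{ij}/F_y^3=0$. Therefore
$$\psi(t,\xi)=\phi_0(\xi)+\sum_{i=1}^{r-2} t_i\phi_i(\xi)$$
for some holomorphic germs $\phi_i$ at $\xi(c)$. On $\widehat C$ near $c$, uniqueness of the implicit function gives $\psi(t,\xi)=\sum t_i\eta_i$ for all $t$ near $t^0$. So there $\eta_i=\phi_i(\xi)$ for $i\geq1$.

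Each germ $\psi(t,\cdot)$ is homogeneous of degree $1$ and integral over $\CC[\xi]$. The $\phi_i$ are linear combinations of such germs, so the same holds for them. Thus $R=\CC[\xi,\phi_1,\dots,\phi_{r-2}]$ is a graded domain, finite over $\CC[\xi]$. Via $\eta_i\mapsto\phi_i$ it is the coordinate ring of an integral surface $T\subset\PP^r$. This surface contains an analytic open subset of $C$, hence all of $C$. Its degree is $[\operatorname{Frac}R:\CC(\xi)]$. For general $t$ the germ $\psi(t,\cdot)$ is a primitive element of the extension of $\CC(\xi)$ generated by $\phi_0,\dots,\phi_{r-2}$, and it satisfies an equation of degree $s$. So $\deg T\leq s$.
\end{proof}

Wu \cite{W} and Chen--Yang \cite{CY} proved that curves of low degree on a general hypersurface are cut out by surfaces. The result of \cite{CY} covers degrees $\leq sd$ once $d$ is large in terms of $s$ and $n$. We need degrees up to a constant times $d^2$, and we give a direct proof for that range.

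\begin{lemma}\label{cut}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d\geq6n$, with $n\geq2$, and put $\delta=d-2n+3$. Let $C\subset X$ be a curve of degree $e<\frac3{16}\delta^2$ and geometric genus $g$. Then there is an integral surface $T\not\subset X$ with $X\cdot T=C$ as cycles. If $\tau=\deg T$, then $e=\tau d$ and
$$2g-2\leq\tau d(d+\tau-4).$$
\end{lemma}

\begin{proof}
We use induction on $e$. Let $s$ be as in Lemma \ref{lift}. Suppose $1\leq\sigma\leq s$ and $\sigma(\sigma-1)<e$. Applying \eqref{cl} to $C$ and \eqref{hal} to its general projection gives $\delta-4\leq e/\sigma+\sigma-4$, that is,
\begin{equation}\label{ineq}
e\geq\sigma(\delta-\sigma).
\end{equation}
If also $\sigma+1\leq\delta/2$, then \eqref{ineq} implies $e>(\sigma+1)\sigma$. Starting from $\sigma=1$, we conclude that \eqref{ineq} holds for all $\sigma\leq\min(s,\delta/2)$. It fails for $\sigma=\lceil\delta/4\rceil$, by the hypothesis on $e$. Hence
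$$s<\delta/4,\qquad e\geq s(\delta-s)>3s^2 .$$
By Lemma \ref{lift}, $C$ lies on an integral surface $T$ of degree $\tau\leq s$. A general hyperplane section of $T$ has geometric genus $g'$ with $2g'-2\leq\tau(\tau-3)<(\delta-4)\tau$. So $T\not\subset X$ by \eqref{cl}.

The cycle $X\cdot T-C$ is effective. Since $2s<\delta/2$ and $2n-3\leq\delta/2$, its degree satisfies
$$\tau d-e\leq sd-s(\delta-s)=s(s+2n-3)<s(\delta-s)\leq e .$$
Suppose it has a component $C'$. By induction $C'=X\cdot T'$ for an integral surface $T'$. We have $d\deg T'=\deg C'<e\leq\tau d$, so $T'\neq T$. Hence $C'$ is an irreducible component of $T\cap T'$. The refined B\'ezout theorem \cite[Example 12.3.1]{F} gives
$$d\deg T'=\deg C'\leq\tau\deg T',$$
which contradicts $\tau<d$. Thus $X\cdot T=C$ and $e=\tau d$. The last assertion is \eqref{hal} with $\sigma=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
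Put $M=\frac3{32}(d-2n-1)^3$, and let $C\subset X$ be a smooth curve of genus $g<1+M$. By \eqref{cl} its degree is less than $\frac3{16}(d-2n-1)^2$. So $C=X\cdot T$ as in Lemma \ref{cut}. Since the multiplicity is one, $T$ is regular at the generic point of $C$.

Let $\nu:\widetilde T\to T$ be the normalization, and let $\widetilde C=\nu^*X$. This is a Cartier divisor on a normal surface, so it has no embedded points. All its components dominate $C$, and $\nu$ is an isomorphism over the generic point of $C$. Hence $\widetilde C$ is integral, and $\widetilde C\to C$ is finite and birational. As $C$ is smooth, $\widetilde C\cong C$, and therefore $\widetilde T$ is smooth along $\widetilde C$. On a resolution of $\widetilde T$ that is an isomorphism near $\widetilde C$, adjunction gives
$$2g-2=dH\cdot(dH+K)\equiv0\pmod d .$$

The integers $\lceil M\rceil-1$ and $\lceil M\rceil$ are both less than $1+M$. Since $d>2$, they cannot both satisfy this congruence. Hence $g_0(X)\geq M$.
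\end{proof}

\section{Variants, and Example}

If the curve may be singular, its genus can be lowered by imposing multiple points. General double points were used for this in \cite{CFZ2}. We add points of high multiplicity along linear sections, which lower the genus much more for the same increase in degree.

\begin{proof}[Proof of Theorem \ref{geom}]
We begin with the upper bound, and all implied constants in this part are absolute. Cutting by general hyperplanes, we may assume that $X$ is a surface. Let $S\to X$ be a resolution which is an isomorphism over $X_{\reg}$, and let $H$ be the pullback of the hyperplane class. Put $\pi=p_a(H)$, so that $2\pi-2\leq d(d-3)$, and set
$$\gamma_s=p_a(sH)=1+s(\pi-1)+\binom s2d .$$
Then $\gamma_s-\gamma_{s-1}<d(d/2+s)$.

The forms of degree $b$ restrict to a space of dimension $\geq\binom{b+2}2$ on $X$. If $b<d$, the dimension is $\geq\binom{b+3}3$, because $X$ maps birationally by linear forms onto a surface of degree $d$ in $\PP^3$. So we can fix $b=O(d^{1/3})$ for which the dimension is at least $d+2$. By the general position lemma \cite[Lemma 1.2]{CFZ2}, $j$ general points of a nondegenerate complex surface in $\PP^r$ are cut out as a scheme by their linear span when $j\leq r-2$. Hence any number $j<d$ of general points of $X$ are cut out as a scheme by forms of degree $b$.

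Suppose $\gamma_{s-1}<g\leq\gamma_s$, and write
$$\gamma_s-g=dq+j,\qquad 0\leq j<d,\quad 0\leq q<d/2+s .$$
Let $\mu_1$ be the largest integer with $\binom{\mu_1}2\leq q$. Then $\mu_1\leq1+\sqrt{d+2s}$ and $q-\binom{\mu_1}2<\mu_1$. By Gauss' theorem on triangular numbers,
$$q=\sum_{i=1}^4\binom{\mu_i}2,\qquad 1\leq\mu_2,\mu_3,\mu_4\leq1+\sqrt{2\mu_1}.$$
Thus $1+2b+\sum\mu_i\leq\sqrt d+O(d^{1/3}+\sqrt s)$. It follows that $1+2b+\sum\mu_i\leq s$ for all $s\geq s_0:=\lceil\sqrt d+c\,d^{1/3}\rceil$, where $c$ is a suitable absolute constant.

Let $s\geq s_0$. Choose four general linear sections of $X$ of codimension $2$, each consisting of $d$ points, and $j$ further general points. Blow up all these points on $S$. Let $E_1,\dots,E_4$ and $E$ be the sums of the exceptional curves over the five sets. The divisors $H-E_i$ and $bH-E$ are globally generated. So
$$D=sH-\sum\mu_iE_i-2E$$
is the sum of $H$ and a globally generated divisor. A general member of $|D|$ is therefore smooth and irreducible, and it maps birationally to a curve in $X$. Its genus is $\gamma_s-dq-j=g$. Hence every $g>\gamma_{s_0}$ occurs, and
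$$\gamma_{s_0}\leq1+\tfrac12s_0d^2+\tfrac12s_0^2d=\tfrac12d^{5/2}+O(d^{7/3}).$$

For the lower bound, let $X\subset\PP^{n+1}$ be very general, with $d$ large in terms of $n$. Put $\sigma=\lfloor\sqrt d\rfloor-n\geq1$. Then $\sigma(\sigma+2n-3)\leq d-n^2-3$, so
$$(\sigma+1)(d-2n-1)-\sigma(d+\sigma-4)=d-2n-1-\sigma(\sigma+2n-3)\geq1 .$$
Hence there is an integer $g$ with
$$\sigma d(d+\sigma-4)<2g-2<(\sigma+1)d(d-2n-1).$$
By \eqref{cl}, a curve of geometric genus $g$ in $X$ would have degree $<(\sigma+1)d$. For large $d$ this is within the range of Lemma \ref{cut}. That lemma gives $\tau\leq\sigma$ and $2g-2\leq\sigma d(d+\sigma-4)$, a contradiction. Thus
$$\gamma_0(X)>g>\tfrac12\sigma d(d+\sigma-4)=\tfrac12d^{5/2}-O_n(d^2).\qedhere$$
\end{proof}

We end with an explicit curve that breaks the congruence of Theorem \ref{main}(b).

\begin{example}
Let $X\subset\PP^{n+1}$ be any smooth hypersurface of degree $d\geq3$, with $n\geq3$. Then $2\pi-2=d(d-3)$, so $d$ divides $2g_m-2$ for all $m$. In Section 2 take $m=d+33$, $x_1=1$, and all other $x_i,y_i$ equal to $0$. Lemmas \ref{ample} and \ref{genus} give a smooth curve $C\subset X$ with
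$$\deg C=17d(d+33),\qquad 2g(C)-2\equiv2\pmod d .$$
By the proof of Theorem \ref{main}(b), $C$ is not of the form $X\cdot T$. The first curves on threefold hypersurfaces that are not cut out by surfaces were found by Voisin \cite{V1}. The present example shows that the range of degrees in Lemma \ref{cut} cannot be enlarged beyond a constant multiple of $d^2$.
\end{example}

\end{document}
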